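\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\un}{\mathbf 1}
\newcommand{\ov}{\overline v}
\newcommand{\om}{\overline m}
\newcommand{\step}[2]{\medskip\noindent{\bf Step \##1. #2}}

\title{Convergence to non-linear eigenvectors in the growth maximization of positive linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

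\begin{document}
\maketitle

\begin{abstract}
We consider the maximal growth of a switched positive linear system in continuous time. Calvez, Gabriel and Gaubert proved that its Lax--Oleinik semigroup has a positive eigenvector when all the matrices are irreducible. We give a necessary and sufficient condition for such an eigenvector to exist. We show that the renormalized value function then converges to an eigenvector for every positive final reward, even when the optimal trajectories are cycles. For reducible systems whose couplings cannot be switched off, we obtain an exact equivalent $t^ke^{\lambda t}\,\ov(x)$, where the integer $k$ counts resonances between classes. For systems which are not positive but have an extremal norm, we prove that rotations are the only obstruction to convergence. Examples show that the convergence can be arbitrarily slow, and that it can fail under every normalization if no assumption is made.
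\end{abstract}

\section{Introduction}

This paper is about the large time behaviour of the best reward that can be achieved by switching between positive linear dynamics.

Let $\M$ be a nonempty compact set of $n\times n$ Metzler matrices, so that $m_{ij}\ge0$ for $m\in\M$ and $i\ne j$. No irreducibility is assumed. A control is a measurable function $M$ with values in $\M$. We write $R(t,s,M)$ for the resolvent from time $s$ to time $t$ of
\[
\dot x(t)=M(t)x(t),
\]
and $R(t,M)=R(t,0,M)$. We take $\M$ convex; by relaxation, this changes none of the suprema below. The symbol $\|\cdot\|$ stands for the $\ell^1$ norm and its operator norm. By submultiplicativity, the optimal growth rate satisfies
\begin{equation}\label{eq:lambda}
\lambda=\lambda(\M):=\lim_{t\to\infty}\frac1t\log\sup_M\|R(t,M)\|=\inf_{t>0}\frac1t\log\sup_M\|R(t,M)\|.
\end{equation}

Let $K=\R_+^n$, $K_0=K\setminus\{0\}$ and $\cS=\{x\in K:\|x\|=1\}$. Let $\cV$ be the set of continuous functions $K\to\R_+$ that are homogeneous of degree $1$. We call such a function \emph{positive} if it does not vanish on $K_0$. The Lax--Oleinik semigroup acts on $\cV$ by
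\[
\cL_tv(x)=\sup_Mv\big(R(t,M)x\big).
\]
An \emph{eigenvector}, with eigenvalue $\mu$, is a nonzero $\ov\in\cV$ such that $\cL_t\ov=e^{\mu t}\ov$ for all $t\ge0$. We study $\cL_t$ through the compact sets
\[
\cR_t=\{e^{-\lambda t}R(t,M): M\text{ a control}\},
\]
which we compare in the Hausdorff distance $d$. The set $\M$ is \emph{nondefective} if
\[
\kappa:=\sup\{\|R\|:R\in\cR_t,\ t\ge0\}<\infty .
\]
This is equivalent to the existence of an extremal norm, that is, a norm in which all these matrices are nonexpansive.

The graph of a matrix $m$ has an arc $i\to j$ when $i\neq j$ and $m_{ji}>0$. The graph of $\M$ is the union of these graphs. We say that $i$ \emph{has access} to $j$ if a path, possibly empty, leads from $i$ to $j$. The \emph{classes} are the strongly connected components of the graph of $\M$. A class $I$ is \emph{final} if it has access to no other class. It is \emph{basic} if the growth rate $\lambda_I$ of the diagonal blocks $\{m_{II}:m\in\M\}$ equals $\lambda$.

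\begin{theorem}\label{thm:main}
Let $\M$ be a compact convex set of Metzler matrices.
\begin{enumerate}
\item[(i)] A positive eigenvector exists if and only if $\M$ is nondefective and every final class is basic. Its eigenvalue is then $\lambda$, and it can be chosen convex, nondecreasing and globally Lipschitz. These conditions hold as soon as one matrix of $\M$ is irreducible.
\item[(ii)] If $\M$ is nondefective, then $\cR_t$ converges to a compact set $\cP$ as $t\to\infty$. For every $v_0\in\cV$,
\begin{equation}\label{eq:conv}
\lim_{t\to\infty}e^{-\lambda t}\cL_tv_0(x)=\ov(x):=\max_{P\in\cP}v_0(Px)\quad\text{uniformly on }\cS,
\end{equation}
and $\cL_t\ov=e^{\lambda t}\ov$ for all $t\geq 0$. Under the conditions of (i), $\ov$ is positive whenever $v_0$ is.
\item[(iii)] Let $\M$ be nondefective, and let $c>0$ be such that $m+(c-\lambda)\Id$ is entrywise nonnegative for all $m\in\M$. Then
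\begin{equation}\label{eq:reg}
d(\cR_{t+s},\cR_t)\le e\,\kappa\,s\sqrt{c/t}\qquad(t\ge1/c,\ s\ge0).
\end{equation}
\end{enumerate}
\end{theorem}

On the simplex, $u=\log\cL_tv_0$ is the value function associated with the Hamilton--Jacobi equation
\[
\partial_tu=H(D_yu,y),\qquad H(p,y)=\max_{m\in\M}\big(\langle\un,my\rangle+\langle p,my-\langle\un,my\rangle y\rangle\big).
\]
Thus, whenever a positive eigenvector exists, $u(t,\cdot)-\lambda t$ converges uniformly to a weak KAM solution for every continuous initial datum.

We next allow $\M$ to be defective. For two classes $I,J$, put
\[
\lambda_{IJ}=\lim_{t\to\infty}\frac1t\log\sup_M\|R_{II}(t,M)\|\,\|R_{JJ}(t,M)\|\le 2\lambda .
\]
This is the growth rate of $\{m_{II}\otimes\Id+\Id\otimes m_{JJ}:m\in\M\}$. The pair $(I,J)$ is \emph{resonant} if $I\ne J$, $I$ has access to $J$, and $\lambda_{IJ}=2\lambda$. The \emph{index} of $\M$ is the largest $k\ge0$ for which there are resonant pairs $(I_1,J_1),\dots,(I_k,J_k)$ such that each $J_l$ has access to $I_{l+1}$ (possibly $J_l=I_{l+1}$). We shall use the following condition.
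\begin{enumerate}
\item[(A)] If $(I,J)$ is resonant, then every $i\in I$ has access to every $j\in J$ in the graph of each $m\in\M$.
\end{enumerate}
It is void when there is only one class. It holds when all the matrices have the same access relation, for instance when they have the same off-diagonal zero pattern.

\begin{theorem}\label{thm:index}
Let $\M$ be a compact convex set of Metzler matrices, with index $k$. Then $t^{-k}\cR_t$ converges to a compact set $\cP_k$. For every $v_0\in\cV$,
\[
\lim_{t\to\infty}t^{-k}e^{-\lambda t}\cL_tv_0(x)=\ov(x):=\max_{P\in\cP_k}v_0(Px)\quad\text{uniformly on }\cS,
\]
and $\cL_t\ov=e^{\lambda t}\ov$ for all $t\ge0$. Under (A), $\cP_k\ne\{0\}$, so that $\ov>0$ in the interior of $K$ when $v_0$ is positive. In particular, under (A), a positive eigenvector exists if and only if no pair is resonant and every final class is basic.
\end{theorem}

\begin{corollary}[Exact asymptotics at every point]\label{cor:point}
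Suppose that all the matrices of $\M$ have the same access relation, and let $v_0\in\cV$ be positive. For each $x\in K_0$ there is $C(x)>0$ such that
\[
\cL_tv_0(x)\sim C(x)\,t^{k(x)}e^{\lambda(x)t}\qquad(t\to\infty).
\]
Here $\lambda(x)$ and $k(x)$ are the growth rate and the index of $\M$ restricted to the indices accessible from the support of $x$.
\end{corollary}

Finally we drop positivity. The definitions of $\lambda$, $\cR_t$ and $\kappa$ make sense for arbitrary real matrices. Let $\cP$ be the set of all limits of sequences $R_\nu\in\cR_{t_\nu}$ with $t_\nu\to\infty$. This is the limit semigroup of Wirth \cite{Wirth}, and the notation agrees with Theorem~\ref{thm:main}. A \emph{rotation} of $\cP$ is a map $U(t)=Ee^{tX}$, with $E^2=E$ and $X=EXE$, such that $U(t)\in\cP$ for all $t\in\R$.

\begin{theorem}\label{thm:general}
Let $\M$ be a nondefective compact convex set of real matrices. There is a family $\mathcal G$ of curves $\gamma(t)=A'U(t)A$, with $A,A'\in\cP$ and $U$ a rotation of $\cP$, such that
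\[
\lim_{t\to\infty}d\big(\cR_t,\{\gamma(t):\gamma\in\mathcal G\}\big)=0.
\]
In particular, $\cR_t\to\cP$ if every rotation of $\cP$ is constant.
\end{theorem}

Our starting point is the theorem of Calvez, Gabriel and Gaubert \cite[Theorem~1]{CGG}. It gives a positive Lipschitz eigenvector when every matrix of $\M$ is irreducible, and hence $u=\lambda t+O(1)$. They ask whether this hypothesis can be weakened. Their theorem is a counterpart, for positive systems, of Barabanov's theorem on invariant norms \cite{Barabanov}. Mason and Wirth \cite{MW} proved nondefectiveness when the graph of $\M$ is strongly connected. Guglielmi, Laglia and Protasov \cite[Theorem~3]{GLP} obtained a monotone invariant norm in that case. Both papers treat general cones; see \cite{LP} for non-linear maps in discrete time. Part (i) of Theorem~\ref{thm:main} gives the exact condition. For a single matrix it is the classical criterion for a positive Perron vector \cite[Chapter~2]{BP}.

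The works just cited are concerned with existence. When $v_0$ is an extremal norm, the limit \eqref{eq:conv} exists by monotonicity. For general $v_0$ we know of no earlier convergence result, even under the hypotheses of \cite{CGG}. The convergence theorems of Fathi \cite{Fathi}, Barles and Souganidis \cite{BS}, and Davini and Siconolfi \cite{DS} are designed for coercive Hamiltonians with some form of strict convexity. Our $H$ is in general not coercive, and it is piecewise affine in $p$ when $\M$ is a polytope. We borrow from that theory, and from \cite{DS} in particular, the idea of slightly changing the speed of a long trajectory. We control the effect of this change by the uniformization device of Markov chain theory.

For a single matrix, the exponent in Theorem~\ref{thm:index} is the one given by Rothblum's index theorem \cite{Rothblum}. Families whose rows can be chosen independently were studied by Sladk\'y \cite{Sladky} and Zijm \cite{Zijm}. Resonance was introduced by Chitour, Mason and Sigalotti \cite{CMS}, who showed that it is necessary for defectiveness and derived polynomial upper bounds. Protasov and Jungers \cite{PJ} showed that it is not sufficient, even generically, for matrices of arbitrary signs. The closest result to Theorem~\ref{thm:index} is due to Bui \cite{Bui}. He proved, for finite sets of nonnegative matrices in discrete time, that the maximal norm of a product of length $t$ lies between two constant multiples of $t^re^{\lambda t}$ for some integer $r$. In that setting the ratio need not have a limit (Section~\ref{sec:discrete}). The compact group in the proof of Theorem~\ref{thm:general} is that of the theory of de Leeuw and Glicksberg \cite{dLG}.

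\section{Proof of Theorem \ref{thm:main}}

In all the proofs we replace $\M$ by $\M-\lambda\,\Id$, so that $\lambda=0$. We write $R(t,s)$ when the control is understood, and $C$ for constants independent of time and of the control. The controls on a bounded interval form a weak-$*$ compact set on which the resolvent is continuous, so $\cR_t$ is indeed compact. Concatenation of controls gives
\[
\cR_{t+s}=\cR_t\cR_s .
\]
By measurable selection, a control with values in a linear image of $\M$ is the image of a control with values in $\M$. Averaging finitely many matrices, we find $\om\in\M$ whose graph is that of $\M$. Then $(e^{\om})_{ji}>0$ whenever $i$ has access to $j$.

\step{1}{The diagonal blocks.}
The following lemma is due to Mason and Wirth \cite{MW}.

\begin{lemma}\label{lem:irr}
If $\M$ contains an irreducible matrix, then it is nondefective.
\end{lemma}

\begin{proof}
We have $e^{\om}\ge\delta\un\un^T$ for some $\delta>0$. Hence $e^{\om}R\un\ge\delta\|R\|\un$ for $R\in\cR_t$. Iterating this inequality and using $\lambda=0$, we get $\delta\|R\|\le1$.
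\end{proof}

The matrices of $\M$ are simultaneously block triangular with respect to the classes, so $R_{II}$ is the resolvent of $M_{II}$. By \eqref{eq:lambda} and Lemma~\ref{lem:irr},
\begin{equation}\label{eq:block}
e^{\lambda_It}\le\max_M\|R_{II}(t,M)\|\le Ce^{\lambda_It},\qquad\lambda_I\le0 .
\end{equation}

\step{2}{Dilation of time.}
Assume that $\M$ is nondefective. Fix a control $N$ on $[0,1]$, and let $\Phi(t)\in\cR_t$ be the resolvent on $[0,t]$ of the dilated control $N(\cdot/t)$. Every element of $\cR_t$ has this form for some $N$. Therefore \eqref{eq:reg} follows from the next lemma.

\begin{lemma}\label{lem:dil}
For $t\ge1/c$, we have $\|\Phi'(t)\|\le e\kappa\sqrt{c/t}$.
\end{lemma}

\begin{proof}
The Dyson series gives $\Phi(t)=e^{-ct}\sum_{j\ge0}t^jP_j$, where $P_0=\Id$ and
\[
P_j=\int_{0<s_1<\dots<s_j<1}(N(s_j)+c\,\Id)\cdots(N(s_1)+c\,\Id)\,ds
\]
is entrywise nonnegative. Fix $x\in\cS$ and put $a_j=e^{-ct}t^j\|P_jx\|$. The norm is additive on $K$, so for $|\sigma|\le1$,
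\[
\sum_ja_je^{\sigma(j-ct)}=e^{ct(e^\sigma-1-\sigma)}\|\Phi(te^\sigma)x\|\le\kappa\,e^{ct\sigma^2}.
\]
Take $\sigma=\pm(ct)^{-1/2}$ and use $|y|\le\cosh y$. This gives
\[
t\,\|\Phi'(t)x\|\le\sum_ja_j|j-ct|\le e\kappa\sqrt{ct}.
\]
The $\ell^1$ operator norm is attained at a vertex of $\cS$, and the lemma follows.
\end{proof}

\begin{remark}
Among bounds independent of $n$, the order $t^{-1/2}$ in \eqref{eq:reg} is optimal. Take $\M=\{m\}$, where $m+\Id$ is the cyclic permutation of $n$ indices, so that $\kappa=c=1$. As $n\to\infty$, $\|me^{tm}\|$ tends to $\sum_je^{-t}\frac{t^j}{j!}|j/t-1|$, which is equivalent to $\sqrt{2/(\pi t)}$ for large $t$.
\end{remark}

\step{3}{Convergence.}
The nonempty compact subsets of a closed ball form a compact space for $d$. Hence $\cR_{t_\nu}\to\cP$ for some compact set $\cP$ and some $t_\nu\to\infty$. By \eqref{eq:reg}, $\cP\cR_s=\lim_\nu\cR_{t_\nu+s}=\cP$ for every $s\ge0$. Consequently
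\[
\sup_{s\ge0}d(\cR_{t_\nu+s},\cP)=\sup_{s\ge0}d(\cR_{t_\nu}\cR_s,\cP\cR_s)\le\kappa\,d(\cR_{t_\nu},\cP)\longrightarrow0 .
\]
Thus $\cR_t\to\cP$. Since $v_0$ is uniformly continuous on bounded sets, \eqref{eq:conv} follows. The identity $\cP\cR_s=\cP$ gives $\cL_s\ov=\ov$.

\step{4}{The existence criterion.}
Suppose that $\M$ is nondefective and that every final class is basic. If $x\in K_0$, then $e^{\om}x$ is at least some $\delta>0$ on all the indices of some final class $I$. By \eqref{eq:block},
\[
\max_{R\in\cR_{t+1}}\|Rx\|\ge\delta\max_M\|R_{II}(t,M)\|\ge\delta .
\]
So $\ov$ is positive when $v_0$ is. For $v_0=\langle\un,\cdot\rangle$, it is the maximum of a compact family of nonnegative linear forms. It is then convex, nondecreasing and Lipschitz.

Conversely, let $\ov$ be a positive eigenvector with eigenvalue $\mu$. It is comparable to $\|\cdot\|$ on $K$, so
\[
C^{-1}e^{\mu t}\le\max_M\|R(t,M)x\|\le Ce^{\mu t}\qquad(x\in\cS,\ t\ge0).
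\]
Hence $\mu=\lambda$ and $\M$ is nondefective. Taking $x$ supported in a final class $I$ gives $\lambda_I=\lambda$. The last assertion of (i) follows from Lemma~\ref{lem:irr}. \qed

\begin{remark}
The remaining conclusions of \cite[Theorem~1]{CGG} hold for any positive eigenvector. Concatenating maximizers in $\cL_1\ov=e^\lambda\ov$ gives, from every $x\in K_0$, a trajectory with growth rate $\lambda$. The eigenvector identity is a dynamic programming principle, so $\log\ov$ is a viscosity solution of $H(D_yu,y)=\lambda$ by the standard argument \cite{BCD}.
\end{remark}

\section{Proof of Theorem \ref{thm:index}}

We rescale the coordinates so that $\M$ becomes a perturbation, of size $1/t$, of a nondefective set. We then average this perturbation over $[0,t]$.

\step{1}{Systems without resonance.}
Apply Duhamel's formula repeatedly to the block triangular system. Each block of $R(t,0)$ is then a finite sum, over chains of distinct classes $I_0,\dots,I_r$ each having access to the next, of the terms
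\[
\int_{0\le s_1\le\dots\le s_r\le t}R_{I_rI_r}(t,s_r)M_{I_rI_{r-1}}(s_r)\cdots M_{I_1I_0}(s_1)R_{I_0I_0}(s_1,0)\,ds .
\]
The norm of such a term is at most $C\int w(s)\,ds$, where
\[
w(s)=\prod_{l=0}^r\|R_{I_lI_l}(s_{l+1},s_l)\|,\qquad s_0=0,\quad s_{r+1}=t .
\]
Together with \eqref{eq:block}, this shows that $\lambda=\max_I\lambda_I$. The next lemma is a version, for classes, of the necessary condition in \cite{CMS}.

\begin{lemma}\label{lem:nores}
If no pair is resonant, then $\M$ is nondefective.
\end{lemma}

\begin{proof}
There is $\beta>0$ such that $\|R_{II}(b,a)\|\,\|R_{JJ}(b,a)\|\le Ce^{-\beta(b-a)}$ for $a\le b$ and any two distinct classes $I,J$ of a chain. A tuple $s$ assigns the label $l$ to the interval $(s_l,s_{l+1})$. Two tuples $s,s'$ cut $[0,t]$ into at most $2r+1$ intervals, and they assign different labels at almost all times between $s_l$ and $s'_l$. Split both products along this common subdivision. Use the bound above where the labels differ, and \eqref{eq:block} where they agree. This gives
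\[
w(s)w(s')\le Ce^{-\beta\max_l|s_l-s_l'|}.
\]
Choose $s'$ maximizing $w$. Then $w(s)\le Ce^{-\beta\max_l|s_l-s'_l|/2}$, so $\int w$ is bounded independently of $t$ and $M$.
\end{proof}

\step{2}{Rescaling.}
For an index $i$, let $h(i)$ be the largest length of a sequence of resonant pairs, as in the definition of $k$, whose last class has access to $i$. Put $h(i)=0$ if there is none. Then $0\le h\le k$, and $h$ does not decrease along arcs, so it is constant on classes. Moreover $h(J)\ge h(I)+1$ if $(I,J)$ is resonant.

Let $m^{(l)}$ be obtained from $m$ by keeping only the entries $m_{ji}$ with $h(j)-h(i)=l$. With $D_t=\mathrm{diag}(t^{h(i)})$, we have
\begin{equation}\label{eq:scale}
D_t^{-1}mD_t=m^{(0)}+t^{-1}m^{(1)}+O(t^{-2})\qquad(t\ge1,\ m\in\M).
\end{equation}
The set $\M^0=\{m^{(0)}:m\in\M\}$ has the same classes and diagonal blocks as $\M$, so its growth rate is $0$. It has no resonant pair, because $h$ is constant along its arcs. Denote its resolvents by $R^0$ and their sets by $\cR^0_t$. By Lemma~\ref{lem:nores} and Theorem~\ref{thm:main}, the sets $\cR^0_t$ are uniformly bounded and converge.

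\step{3}{Averaging of the first order term.}
Let $\cQ_T$ be the set of pairs
\[
\Big(R^0(T,0),\ \frac1T\int_0^TR^0(T,s)M^{(1)}(s)R^0(s,0)\,ds\Big),
\]
where $M$ ranges over the controls. These sets are compact and uniformly bounded.

\begin{lemma}\label{lem:aver}
The sets $\cQ_T$ converge as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $(P,X)$ be a limit of points of $\cQ_{T_\nu}$, given by controls $M_\nu$, with $T_\nu\to\infty$. By compactness, it suffices to prove that the distance from $(P,X)$ to $\cQ_T$ tends to $0$ as $T\to\infty$.

\emph{Recurrent pieces.} To each integer $0\le q<\lfloor T_\nu\rfloor$ attach the letter $(A_q,B_q,U_q,W_q)$. Here $A_q=R^0(q,0,M_\nu)$ and $B_q=R^0(T_\nu,q,M_\nu)$, and $(U_q,W_q)\in\cQ_1$ is given by the restriction of $M_\nu$ to $[q,q+1]$. The letters lie in a fixed compact set $Z$, the product of two balls and $\cQ_1$. Consecutive letters satisfy
\begin{equation}\label{eq:rel}
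A_{q+1}=U_qA_q,\qquad B_q=B_{q+1}U_q .
\end{equation}
Extend this word arbitrarily to a point of $Z^{\mathbb N}$, and take the empirical measure of its first $\lfloor T_\nu\rfloor$ shifts. Along a subsequence, these measures converge weakly to a shift invariant probability $\pi$. Almost every sequence satisfies \eqref{eq:rel} for all $q$, and
\[
X=\int f\,d\pi,\qquad f(z)=B_1W_0A_0 .
\]

Almost every $z$ lies in the support of $\pi$. By Birkhoff's ergodic theorem, it also has the following two properties. First, the time averages of $f$ along its orbit converge to a limit $f^*(z)$, and $\int f^*d\pi=X$. Second, if $z$ belongs to a set of a fixed countable base of the topology, then its orbit visits that set with a positive limiting frequency. In finite dimension, the mean of a bounded function lies in the convex hull of its values on any set of full measure. Therefore
\[
X=\sum_{i=1}^p\alpha_if^*(z^i),\qquad\alpha_i>0,\quad\sum_i\alpha_i=1,
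\]
for some sequences $z^i=(A^i_q,B^i_q,U^i_q,W^i_q)_{q\ge0}$ having all these properties.

\emph{Insertion of the pieces.} Fix $\delta>0$. The constants in $O(\delta)$ below depend only on $p$ and $\M$. Choose $\nu$ so large that:
\begin{enumerate}
\item[(a)] $\|R^0(T_\nu,M_\nu)-P\|\le\delta$;
\item[(b)] for each $i$, the word of $M_\nu$ has a position $q_i$ at which $(A_{q_i},B_{q_i})$ is within $\delta$ of $(A^i_0,B^i_0)$;
\item[(c)] $d(\cR^0_s,\cR^0_{s'})\le\delta$ for all $s,s'\ge T_\nu/(p+1)$.
\end{enumerate}
Condition (b) can be met because $z^i$ is in the support of $\pi$, and (c) because of Step 2. Keep $\nu$ fixed and let $T\to\infty$. In a set of integers of positive density, the ratio of consecutive elements tends to $1$. Hence there are integers
\[
\ell_i\le\alpha_i(T-T_\nu),\qquad\ell_i=\alpha_iT+o(T),
\]
such that $(A^i_{\ell_i},B^i_{\ell_i})$ is within $\delta$ of $(A^i_0,B^i_0)$.

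Cut $M_\nu$ at the times $q_i$ into $p+1$ pieces, some of which may be empty. At $q_i$, insert a block of length $\ell_i$ made of unit controls realizing $(U^i_q,W^i_q)$ for $q=0,\dots,\ell_i-1$. Using (c), replace the longest original piece by a control that is longer by $T-T_\nu-\sum_i\ell_i\geq0$ and whose resolvent $R^0$ differs by at most $\delta$. The new control has length exactly $T$.

By \eqref{eq:rel}, the resolvent $V_i$ of the $i$th block satisfies $V_iA^i_0=A^i_{\ell_i}$ and $B^i_{\ell_i}V_i=B^i_0$. Hence
\[
V_iA_{q_i}=A_{q_i}+O(\delta),\qquad B_{q_i}V_i=B_{q_i}+O(\delta).
\]
Recall that all resolvents $R^0$ are uniformly bounded. Going through the $p$ blocks in chronological order, we find that the new resolvent from time $0$ to the start of the $i$th block is $A^i_0+O(\delta)$, and that the total resolvent is $P+O(\delta)$. Going backwards, we find that the resolvent from the end of the $i$th block to time $T$ is $B^i_{\ell_i}+O(\delta)$. By \eqref{eq:rel} again, this block contributes
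\[
\sum_{q<\ell_i}B^i_{q+1}W^i_qA^i_q+O(\delta\ell_i)=\alpha_iTf^*(z^i)+o(T)+O(\delta T)
\]
to the integral in the definition of $\cQ_T$. The rest of the control has length $o(T)$. So the new control gives the point $(P,X)+O(\delta)+o(1)$ of $\cQ_T$, and $\delta$ is arbitrary.
\end{proof}

\step{4}{Convergence.}
Let $N\geq1$ be an integer and $t\ge N$. Divide $[0,t]$ into $N$ equal intervals. By \eqref{eq:scale}, Duhamel's series and the boundedness of $R^0$, the resolvent of $D_t^{-1}MD_t$ on the $j$th interval is
\[
P_j+N^{-1}X_j+O(N^{-2}),
\]
where $(P_j,X_j)\in\cQ_{t/N}$ is the pair given by $M$ on that interval. The error is uniform in $t$ and $M$. In an extremal norm for $\M^0$, all these factors have norm at most $1+C/N$. Hence $D_t^{-1}\cR_tD_t$ is within $C/N$ of the set
\[
\big\{(P_N+N^{-1}X_N)\cdots(P_1+N^{-1}X_1):(P_j,X_j)\in\cQ_{t/N}\big\},
\]
with $C$ independent of $N$ and $t$. For fixed $N$, this set converges as $t\to\infty$ by Lemma~\ref{lem:aver}. Since $N$ is arbitrary, $D_t^{-1}\cR_tD_t$ is Cauchy for $d$, and so it converges.

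Now $t^{-k}R_{ji}=t^{h(j)-h(i)-k}(D_t^{-1}RD_t)_{ji}$, and the exponent $h(j)-h(i)-k$ is nonpositive. Thus $t^{-k}\cR_t$ converges to a compact set $\cP_k$. As $(t+s)^k/t^k\to1$, we have $\cP_k\cR_s=\cP_k$. The convergence of $t^{-k}\cL_tv_0$ and the identity $\cL_s\ov=\ov$ follow as before.

\step{5}{The limit is nonzero under (A).}
For $k=0$ this follows from \eqref{eq:lambda}. Suppose $k\geq1$, and let $(I,J)$ be resonant.

We claim that all entries of $R_{JI}(1,M)$ are at least some $\eta>0$ independent of $M$. There are finitely many graphs, so the graph of $M(s)$ is constant on a set $\Theta\subset[0,1]$ of positive measure. Given $i\in I$ and $j\in J$, this graph contains a path $i=i_0\to\dots\to i_r=j$ by (A). If $c$ is such that $m+c\,\Id\geq 0$ on $\M$, the Dyson series gives
\[
R_{ji}(1,M)\ge e^{-c}\int_{s_1<\dots<s_r,\ s_l\in\Theta}\ \prod_{l=1}^rM_{i_li_{l-1}}(s_l)\,ds>0 .
\]
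The claim follows by compactness of $\cR_1$.

Let $N\geq1$ be an integer. Since $\lambda_{IJ}=0$, submultiplicativity gives a control such that $\|R_{II}(N,0)\|\,\|R_{JJ}(N,0)\|\ge1$. By \eqref{eq:block}, this control satisfies
\[
\|R_{JJ}(N,q+1)\|\,\|R_{II}(q,0)\|\ge1/C\qquad(0\le q<N).
\]
By nonnegativity of the resolvents and induction on $N$,
\[
R_{JI}(N,0)\ge\sum_{q=0}^{N-1}R_{JJ}(N,q+1)R_{JI}(q+1,q)R_{II}(q,0).
\]
So the entries of $R_{JI}(N,0)$ add up to at least $\eta N/C$.

Take such a control for each of the pairs $(I_l,J_l)$ in the definition of $k$. Concatenate them, separated by unit intervals on which $M=\om$. The blocks $(e^{\om})_{I_{l+1}J_l}$ have positive entries, so we obtain an element of $\cR_{kN+k-1}$ of norm at least $N^k/C$. Hence $\cP_k\ne\{0\}$.

In particular, under (A), $\M$ is nondefective exactly when $k=0$. The last assertion of Theorem~\ref{thm:index} now follows from Theorem~\ref{thm:main}(i). \qed

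\begin{proof}[Proof of Corollary \ref{cor:point}]
The indices accessible from the support of $x$ span an invariant face of $K$. The restricted family satisfies (A), and $e^{\om}x$ is interior to this face. The limit given by Theorem~\ref{thm:index} on the face satisfies $\ov(x)\ge e^{-\lambda(x)}\ov(e^{\om}x)>0$.
\end{proof}

\section{Qualitative properties without positivity}

\subsection{Proof of Theorem \ref{thm:general}}

\step{1}{The group of limit sets.}
Let $\Omega$ be the set of limit points of $\cR_t$ for $d$ as $t\to\infty$. It is a compact commutative semigroup for the product of sets. Given $\mathcal X,\mathcal Y\in\Omega$, choose $\cR_{s_\nu}\to\mathcal X$ and $\cR_{t_\nu}\to\mathcal Y$ with $t_\nu-s_\nu\to\infty$. Any limit point $\mathcal Z$ of $\cR_{t_\nu-s_\nu}$ solves $\mathcal X\mathcal Z=\mathcal Y$. Hence $\Omega$ is a group.

Let $\cE_0$ be its unit. The map $s\mapsto\cE_s=\cE_0\cR_s$ extends to a homomorphism $\R\to\Omega$. If $t_\nu\to\infty$ and $\cR_{t_\nu}\to\mathcal X$, then $\cE_{t_\nu}\to\cE_0\mathcal X=\mathcal X$. Thus
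\begin{equation}\label{eq:phase}
d(\cR_t,\cE_t)\to0 .
\end{equation}
Let $\mathcal G$ be the family of curves of the stated form such that $\gamma(t)\in\cE_t$ for all $t\in\R$. It remains to find, for $t_0\in\R$ and $P\in\cE_{t_0}$, a curve $\gamma\in\mathcal G$ with $\gamma(t_0)=P$.

\step{2}{Factorization through a projection.}
The set $\Gamma=\{(Q,\mathcal X):Q\in\mathcal X\in\Omega\}$ is a compact semigroup. Choose $t_\nu\to\infty$ and controls $M_\nu$ such that $\cR_{t_\nu}\to\cE_{t_0}$ and $R(t_\nu,M_\nu)\to P$. The resolvents are bounded. So, by the pigeonhole principle, two of the times $j\sqrt{t_\nu}$ with $1\le j\le\sqrt{t_\nu}-1$, say $a_\nu<b_\nu$, satisfy $R(a_\nu,M_\nu)-R(b_\nu,M_\nu)\to0$. Cutting at these times and extracting a subsequence, we obtain in $\Gamma$ a factorization
\[
(P,\cE_{t_0})=(A'',\mathcal A'')\,(Q,\mathcal Y)\,(A,\mathcal A),\qquad QA=A .
\]
Put $(A',\mathcal A')=(A'',\mathcal A'')(Q,\mathcal Y)$. The closure of the powers of $(Q,\mathcal Y)$ is a compact semigroup, so it contains an idempotent. Since $\Omega$ is a group, this idempotent has the form $(E,\cE_0)$. Moreover $EA=A$.

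\step{3}{Dilation of time generates a rotation.}
Choose new $t_\nu\to\infty$ and $M_\nu$ with $\cR_{t_\nu}\to\cE_0$ and $R(t_\nu,M_\nu)\to E$. For $s\in\mathbb C$, let $F_\nu(s)$ be the resolvent on $[0,t_\nu]$ of $(1+s/t_\nu)M_\nu$. Duhamel's series around $M_\nu$ shows that $F_\nu$ is entire, with
\[
\|F_\nu(s)\|\le\kappa\exp\big(\kappa|s|\max_{m\in\M}\|m\|\big).
\]
By Montel's theorem, a subsequence converges to an entire function $F$, and $F(0)=E$. For real $s>-t_\nu$, a change of time shows that $F_\nu(s)\in\cR_{t_\nu+s}$. These sets tend to $\cE_s$ by \eqref{eq:phase}, so $F(s)\in\cE_s$ for all real $s$. With $X=EF'(0)E$, we get
\[
U(s):=Ee^{sX}=\lim_{j\to\infty}\big(EF(s/j)E\big)^j\in\cE_s .
\]
Hence $U$ is a rotation of $\cP$. The curve $\gamma(t)=A'U(t)\,\big(U(-t_0)A\big)$ has the stated form. It satisfies $\gamma(t)\in\mathcal A'\cE_{t-t_0}\mathcal A=\cE_t$ and $\gamma(t_0)=A'EA=P$. \qed

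\subsection{Other cones}

A proper cone is a closed, convex, pointed cone with nonempty interior. Condition (a) below is the rank one property, studied in discrete time by Morris \cite{Morris}.

\begin{corollary}\label{cor:cones}
Let $\M$ be a nondefective compact convex set of real matrices. Then $\cR_t\to\cP$ in each of the following cases:
\begin{enumerate}
\item[(a)] all the elements of $\cP$ have rank at most one;
\item[(b)] the resolvents preserve a proper cone $K'$, and each $R(1,M)$ maps $K'\setminus\{0\}$ into the interior of $K'$;
\item[(c)] the resolvents preserve a proper polyhedral cone $K'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $U$ be a rotation and $E=U(0)$. If $U$ preserves a line in the range of $E$, then it acts on that line by $e^{\mu t}$ with $\mu$ real, and $\mu=0$ by boundedness. This proves (a).

In case (b), the Hilbert projective diameter of $R(1,M)(K'\setminus\{0\})$ is bounded uniformly in $M$, by compactness. By the Birkhoff--Hopf theorem \cite{LN}, a linear map whose image has diameter $\Delta$ contracts Hilbert's metric by the factor $\tanh(\Delta/4)$. So the diameter of $R(t,M)(K'\setminus\{0\})$ tends to $0$ uniformly in $M$, and (a) applies.

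In case (c), $U$ is a continuous group of automorphisms of the pointed polyhedral cone $EK'$. It therefore preserves each of its finitely many extreme rays. These rays span the range of $E$, so $U$ is constant.
\end{proof}

For a general cone, the absence of invariant faces does not imply convergence. The rotations of the circular cone of $\R^3$ around its axis are a counterexample.

\begin{remark}
Under the hypotheses of \cite{CGG}, the argument at the start of Step 5 in Section~3 shows that (b) holds with $K'=K$. The elements of $\cP$ then have the form $z\phi^T$ with $z,\phi\in K$. By \eqref{eq:conv}, every positive eigenvector satisfies $\ov(x)=\max_{z\phi^T\in\cP}\ov(z)\langle\phi,x\rangle$. It is thus automatically convex, nondecreasing and Lipschitz.
\end{remark}

\section{Illustrations in dimensions 2 and 3}

\subsection{Slow convergence and non-uniqueness}

The increments in \eqref{eq:reg} decay at a universal rate, but the distance to the limit does not.

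\begin{proposition}
Let $\omega(t)>0$ tend to $0$, and let $v_0$ be the Euclidean norm. There is a compact convex set of irreducible $2\times2$ Metzler matrices such that $\sup_{x\in K,\,v_0(x)=1}|e^{-\lambda t}\cL_tv_0(x)-\ov(x)|\ge\omega(t)$ for arbitrarily large $t$.
\end{proposition}

\begin{proof}
Take $\pi/3=\theta_1>\theta_2>\cdots$ tending to $\theta_\infty=\pi/6$, and put $z_j=(\cos\theta_j,\sin\theta_j)^T$. Let $\M$ be the convex hull of the matrices
\[
m_j=z_jz_j^T-(1+\delta_j)\Id,\qquad1\le j\le\infty,
\]
where the $\delta_j>0$, to be chosen, tend to $\delta_\infty=0$. In polar coordinates, $m_j$ gives $\dot r/r=-\sin^2(\theta-\theta_j)-\delta_j$ and $|\dot\theta|\le1$. Hence $\lambda=0$. The numbers
\[
\eta_j=\int_{\theta_{j+1}}^{\theta_j}\min_i\sin^2(\theta-\theta_i)\,d\theta>0
\]
do not depend on the $\delta_i$.

A trajectory from $z_j$ that reaches the angle $\theta_{j+1}$ has $r\le e^{-\eta_j}$ from then on. As long as it stays in $[\theta_{j+1},\pi/2]$, it decays at a uniform exponential rate. So $\ov(z_j)\le e^{-\eta_j}$. On the other hand, the constant control $m_j$ gives $\cL_tv_0(z_j)\ge e^{-\delta_jt}$. Choose $t_j\ge j$ with $\omega(t_j)\le e^{-\eta_j/2}-e^{-\eta_j}$, and set $\delta_j=\eta_j/(2t_j)$.
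\end{proof}

Now take $\M=[m_1,m_2]$ with $\delta_1=\delta_2=0$, and let $\ov_i$ be the limit \eqref{eq:conv} for $v_0=\langle z_i,\cdot\rangle$. Then $\ov_i(z_i)=1$. A trajectory from $z_2$ either stays at an angle at least $(\theta_1-\theta_2)/2$ from $z_1$, or loses a fixed fraction of its length. Hence $\ov_1(z_2)<1$, and likewise $\ov_2(z_1)<1$. These two eigenvectors are not proportional, so the direction of the limit really depends on $v_0$.

\subsection{Discrete time}\label{sec:discrete}

Contraction in Hilbert's metric does not by itself give convergence. Let $a=(2,1)^T$ and $b=(1,2)^T$. The positive matrix $ba^T/5$ maps $a$ to $b$ and $b$ to $\frac45b$. The positive matrix $ab^T/5$ maps $b$ to $a$ and $a$ to $\frac45a$. The maximum of $\langle a,\Pi a\rangle$ over products $\Pi$ of $j$ such matrices is $5$ for even $j$ and $4$ for odd $j$.

\subsection{A system with no asymptotic profile}

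If $\M$ is defective and (A) fails, there may be no asymptotic profile at all. The example below uses the mechanism by which Guglielmi and Zennaro \cite{GZ} obtained fractional growth exponents; see also \cite{VM}.

\begin{proposition}
There is a compact convex set of $3\times3$ Metzler matrices such that, for $v_0=\langle\un,\cdot\rangle$ and any function $\rho(t)>0$, the quotient $\cL_tv_0/\rho(t)$ does not converge pointwise to a finite nonzero function.
\end{proposition}

\begin{proof}
Let $\epsilon_j>0$ decrease, with $\epsilon_{j+1}/\epsilon_j\to0$, and let $i(j)\in\{1,2\}$ have the parity of $j$. Let $\M$ be the convex hull of $0$ and of the matrices $-\epsilon_j^2\Id+\epsilon_je_3e_{i(j)}^T$. Its elements $-\delta\,\Id+b_1e_3e_1^T+b_2e_3e_2^T$ commute, so constant controls suffice. Thus
\[
\cL_tv_0(e_i)=\max_{\M}e^{-t\delta}(1+tb_i)\ge1=\cL_tv_0(e_3)\qquad(i=1,2).
\]
Take $t=\epsilon_j^{-2}$ with $j\geq2$. For $i=i(j)$ the value is at least $1/(e\epsilon_j)$. For the other index, the inequality $b_i\le\epsilon_{j+1}+\delta/\epsilon_{j-1}$ holds for each generator, hence on $\M$. The value is then at most
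\[
1+\epsilon_{j+1}/\epsilon_j^2+1/\epsilon_{j-1}=o(1/\epsilon_j).
\]
So each of $\cL_tv_0(e_1)$ and $\cL_tv_0(e_2)$ is negligible with respect to the other along a sequence of times. A finite limit of $\cL_tv_0/\rho(t)$ must vanish at $e_1$ and $e_2$, hence at $e_3$, and hence on $K$ by subadditivity.
\end{proof}

\section{Application to growth-fragmentation processes}

In the model of protein amplification studied in \cite{CGG}, $\M=\{G+\alpha F:a\le\alpha\le A\}$. The matrix $G$ describes polymerization, $F$ describes fragmentation, and $\alpha$ is the intensity of sonication. The matrix $G+\alpha F$ is irreducible for $\alpha>0$. Theorem~\ref{thm:main} therefore applies whenever $0\le a\le A$ and $A>0$. It shows that the largest total mass obtainable at time $t$ from a sample $x\in K_0$ is equivalent to $\ov(x)e^{\lambda t}$, with $\ov(x)>0$.

The same conclusion holds for the three-dimensional example of \cite{CGG} in which simulations show an optimal limit cycle. The renormalized reward of a fixed periodic control may keep oscillating with the horizon. The optimal reward does not: by Lemma~\ref{lem:dil}, a bounded change of horizon can be spread over the whole control at a cost $O(t^{-1/2})$.

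\end{document}
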